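\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\title{Dynamical degrees of rank two cluster mutations by counting zeros and poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grigorev, Kalidindi, Quintero Santander and Roeder computed the dynamical degrees of the planar birational mappings $\mu_{p,q}$ given by rank two cluster mutations, and showed that many of them have no invariant fibration. We give short, self-contained proofs of these results, without blowups or Picard groups. For $p,q\geq1$ the dynamical degree comes from one polynomial identity and one scalar sequence. Invariant fibrations are excluded by a degree inequality on a generic fiber. Similar counts treat negative exponents, including some cases that had been left open.
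\end{abstract}
\maketitle

\section{Introduction.}

For non-zero integers $p$ and $q$, let $\mu_{p,q}=\mu^{(2)}\circ\mu^{(1)}$ be the composition of the birational involutions
\[
\mu^{(1)}(x,y)=\left(\frac{1+y^q}{x},\,y\right),\qquad
\mu^{(2)}(x,y)=\left(x,\,\frac{1+x^p}{y}\right).
\]
When $p,q\geq1$ these involutions are the mutations of a rank two cluster algebra \cite{FZ}. Machacek and Ovenhouse \cite{MO} and Chen and Li \cite{CL} asked whether $\mu_{p,q}$ has a conserved quantity. Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR} answered this by computing its dynamical degree. Our purpose is to give a simpler proof of their main theorem, Theorem \ref{thm:A} below, and of its companions.

We recall the two notions involved. Write a rational mapping $f:\CP^2\dashrightarrow\CP^2$ using three homogeneous polynomials with no common factor, and let $d_{\rm alg}(f)$ be their degree. The \emph{dynamical degree} of $f$ is
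\[
\lambda_1(f)=\lim_{n\to\infty}d_{\rm alg}(f^n)^{1/n}.
\]
An \emph{invariant fibration} for $f$ is a dominant rational map $\rho:\CP^2\dashrightarrow Y$ to a projective curve, together with a regular map $g:Y\to Y$ such that $\rho\circ f=g\circ\rho$. The fibers may be reducible. A non-constant rational conserved quantity is an example, with $g$ the identity.

\subsection{Results for positive exponents.}

\begin{theoreml}[{\cite[Theorem A]{GKQR}}]\label{thm:A}
Let $p,q\geq1$.
\begin{itemize}
\item[(i)] If $pq\leq4$, then $\lambda_1(\mu_{p,q})=1$.
\item[(ii)] If $pq>4$, then $\displaystyle\lambda_1(\mu_{p,q})=\frac{pq-2+\sqrt{(pq-2)^2-4}}{2}>1$.
\end{itemize}
\end{theoreml}

The proof has two steps. A one-line identity shows that the coordinates of the iterates are Laurent polynomials, so their degrees are determined by the highest and lowest exponents of $x$ and of $y$. These four exponents are then, up to sign and rescaling, four consecutive terms of a single explicit sequence. The argument handles numerators and denominators together, covers both parts of the theorem, and quotes no result about cluster algebras or surfaces.

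\begin{theoreml}\label{thm:B}
If $|pq|>4$, then $\mu_{p,q}$ has no invariant fibration. In particular, it has no non-constant rational conserved quantity.
\end{theoreml}

For $p,q\geq1$ this is \cite[Theorem B]{GKQR}. It is deduced there from Theorem \ref{thm:A} and the product formula for dynamical degrees, and again from a criterion on superattracting points. Our proof needs neither and allows any signs.

\subsection{Results for negative exponents.}

\begin{theoreml}\label{thm:C}
If $p,q\leq-1$ and $pq\geq4$, then $\lambda_1(\mu_{p,q})$ is the largest real root of
\[
X^4-(pq+2)X^3+3X^2-2X+1,
\]
and this root exceeds $1$.
\end{theoreml}

\begin{theoreml}\label{thm:D}
If $p,q\leq-1$, then $\mu_{p,q}$ has an invariant fibration if and only if $p=q=-1$.
\end{theoreml}

In \cite{GKQR}, Theorem \ref{thm:C} is proved for $p,q\leq-2$, and fibrations are excluded when $pq>4$ or $p=q=-2$. Theorem \ref{thm:D} confirms the expectation expressed there for $p=-1$ and $q=-2,-3,-4$. We do not revisit the ergodic results of \cite{GKQR}.

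\subsection{Relation to earlier work.}
Two proofs of Theorem \ref{thm:A}(ii) appear in \cite{GKQR}. One builds an algebraically stable model and finds the spectrum of the action on its Picard group. The other uses the local indices of \cite{ASW}. Both treat $\min(p,q)=1$ separately, and part (i) is obtained by other means. The case $p=q\geq2$ is also in \cite[Example 5.3]{IK}.

The closest precursor of our proof is a sketch by Hone \cite[Section 2]{Hone} for $p=q$, which follows the tropical method of Fordy and Hone \cite{FH}; see also \cite{Can} for homogeneous quadratic recurrences. The sketch quotes the Laurent phenomenon and the tropical recurrence for denominators, and states that numerators grow at the same rate. We take the outline from there. The observation that the numerator exponents lie on the same tropical orbit as the denominator exponents removes the need for any separate estimate. The denominators themselves go back to \cite[Theorem 6.1]{FZ}. Sherman and Zelevinsky \cite[Proposition 3.5]{SZ} determined the whole Newton polygon, from which Theorem \ref{thm:A} can also be extracted; we need only its bounding rectangle. The identity in Lemma \ref{lem:laurent} is the rank two computation of Berenstein, Fomin and Zelevinsky \cite{BFZ}.

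The inequality behind Theorem \ref{thm:B} is familiar for Nevanlinna characteristics and heights \cite{AHH,Hal05}. Here it is applied on the generic fiber of a fibration. The proof of Theorem \ref{thm:C} uses Halburd's method of counting zeros and poles along singularity patterns \cite{Hal17}; see also \cite{RGWMS}.

\subsection{Structure of the paper.}
Section \ref{sec:prelim} rewrites the dynamics as a recurrence. Theorems \ref{thm:B} and \ref{thm:D} are proved in Section \ref{sec:fib}, Theorem \ref{thm:A} in Section \ref{sec:pos}, and Theorem \ref{thm:C} in Section \ref{sec:neg}. A reader interested only in Theorem \ref{thm:A} needs only Sections \ref{sec:prelim} and \ref{sec:pos}.

\section{Preliminaries.}\label{sec:prelim}

Throughout, $\mu=\mu_{p,q}$, $s=\sqrt{|pq|}$ and $[a]_+=\max(a,0)$.

\subsection{The recurrence.}
Put $b_n=p$ for even $n$ and $b_n=q$ for odd $n$. Define $x_n\in\C(x,y)$, for $n\in\Z$, by
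\begin{equation}\label{eq:rec}
x_0=x,\qquad x_1=y,\qquad x_{n-1}x_{n+1}=1+x_n^{b_n}.
\end{equation}
By induction, each $x_n$ is a quotient of non-zero polynomials with non-negative coefficients. Since $\mu=(x_2,x_3)$, we have $x_n\circ\mu=x_{n+2}$ and $\mu^n=(x_{2n},x_{2n+1})$. In particular no $x_n$ is constant.

We will compare \eqref{eq:rec} with the Chebyshev recurrence
\[
U_0=0,\qquad U_1=1,\qquad U_{j-1}+U_{j+1}=sU_j .
\]
If $s=2$, then $U_j=j$. If $s=\sigma+\sigma^{-1}$ with $\sigma>1$, then $U_j=(\sigma^j-\sigma^{-j})/(\sigma-\sigma^{-1})$. If $s=2\cos\theta$ with $0<\theta<\pi$, then $U_j=\sin j\theta/\sin\theta$.

\subsection{Degrees.}
Write $x_n=F_n/G_n$ in lowest terms and set
\[
h_n=\max(\deg_xF_n,\deg_xG_n)+\max(\deg_yF_n,\deg_yG_n)\geq1.
\]
Let $d=d_{\rm alg}(\mu^n)$. Putting $x_{2n}$ and $x_{2n+1}$ over a common denominator gives $d\leq h_{2n}+h_{2n+1}$. Conversely, each of them is a quotient of polynomials of degree at most $d$, so $h_{2n}+h_{2n+1}\leq4d$. Hence
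\begin{equation}\label{eq:lambda}
\lambda_1(\mu)=\lim_{n\to\infty}(h_{2n}+h_{2n+1})^{1/n}.
\end{equation}

\section{Ruling out invariant fibrations.}\label{sec:fib}

Suppose that $\mu$ has an invariant fibration $\rho:\CP^2\dashrightarrow Y$. Let $K=\C(x,y)$, let $L_0=\rho^*\C(Y)$, and let $L$ be the algebraic closure of $L_0$ in $K$. The automorphism $\mu^*$ of $K$ maps $L_0$ into itself. Both $L_0$ and $\mu^*L_0$ have transcendence degree one, so they have the same algebraic closure in $K$. Thus $\mu^*L=L$.

We view $K$ as the function field of a curve over $L$, the generic fiber. Its zeros and poles are always counted with multiplicity and weighted by their degree over $L$. A non-zero function on this curve has as many zeros as poles, and it has none exactly when it lies in $L$ \cite[Theorem 1.4.11]{Sti}. Let $\delta_n$ be the number of poles of $x_n$. Since $\mu^*$ permutes the places of $K/L$ and preserves their degrees,
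\[
\delta_{n+2}=\delta_n .
\]
Also, $\delta_0$ and $\delta_1$ are not both zero, because $L\neq K$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
The function $1+x_n^{b_n}$ has $|b_n|\delta_n$ poles, while $x_{n-1}x_{n+1}$ has at most $\delta_{n-1}+\delta_{n+1}=2\delta_{n+1}$. By \eqref{eq:rec},
\[
|p|\,\delta_0\leq2\delta_1,\qquad |q|\,\delta_1\leq2\delta_0 .
\]
So $\delta_0$ and $\delta_1$ are both positive, and multiplying the inequalities gives $|pq|\leq4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Let $p,q\leq-1$ and suppose that there is an invariant fibration. Let $A_n$ count the zeros of $x_n$ at which $x_{n-1}$ is a unit (finite and non-zero), and let $B_n$ count those at which $x_{n+1}$ is a unit. Like $\delta_n$, these numbers are $2$-periodic.

At a zero of $x_n$ the product $x_{n-1}x_{n+1}=1+x_n^{b_n}$ has a pole, so its factors are not both units. Hence $A_n+B_n\leq\delta_n$. At a zero of $1+x_n^{b_n}$ the function $x_n$ is a unit, and the zero is accounted for by zeros of $x_{n-1}$ and $x_{n+1}$. Hence
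\[
|b_n|\,\delta_n\leq B_{n-1}+A_{n+1}=B_{n+1}+A_{n+1}\leq\delta_{n+1}.
\]
As before $\delta_0,\delta_1>0$, and multiplying the cases $n=0,1$ gives $pq\leq1$.

Conversely, let $p=q=-1$. The function $x+y+\frac1x+\frac1y+\frac1{xy}$, familiar from the Somos-5 recurrence, equals $y+\frac1y+x_0+x_2$. It is therefore preserved by $\mu^{(1)}$ and, by symmetry, by $\mu^{(2)}$.
\end{proof}

\section{The dynamical degree when $p,q\geq1$.}\label{sec:pos}

\begin{lemma}\label{lem:laurent}
If $p,q\geq1$, then $x_n$ is a Laurent polynomial in $x$ and $y$ for every $n\geq-1$.
\end{lemma}

\begin{proof}
This is clear for $x_{-1},x_0,x_1,x_2$. With $b=b_{n-1}=b_{n+1}$, the recurrence \eqref{eq:rec} gives
\[
x_n\left(x_{n-2}\,x_{n+1}^b-x_{n+2}\right)=(1+x_{n-1}^b)\,x_{n+1}^b-(1+x_{n+1}^b)=(1+x_n^{b_n})^b-1 .
\]
The right side is $x_n$ times a polynomial in $x_n$. Thus $x_{n+2}\in\Z[x_{n-2},x_n,x_{n+1}]$, and the lemma follows by induction.
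\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $(z_0,z_1,z_2,z_3)=(y,\,1/x,\,1/y,\,x)$, and let $a_n^{(k)}$ be the order of the pole of $x_n$ at $z_k=\infty$, a zero counting negatively. By Lemma \ref{lem:laurent}, this is the highest exponent of $z_k$ in $x_n$, and
\begin{equation}\label{eq:h}
h_n=\sum_{k=0}^3\bigl[a_n^{(k)}\bigr]_+ \qquad(n\geq0).
\end{equation}
Indeed, if the exponents of a variable in a Laurent polynomial range from $i$ to $j$, then that variable contributes $[j]_++[-i]_+$.

Fix $k$ and write $a_n=a_n^{(k)}$. Since $x_n$ is a quotient of polynomials with non-negative coefficients, no leading terms cancel in $1+x_n^{b_n}$. So \eqref{eq:rec} gives
\begin{equation}\label{eq:trop}
a_{n-1}+a_{n+1}=[b_na_n]_+ .
\end{equation}
In particular $a_{n+1}=-a_{n-1}$ whenever $a_n\leq0$, so pairs of consecutive terms move along the chain
\begin{equation}\label{eq:chain}
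(1,0)\longmapsto(0,-1)\longmapsto(-1,0)\longmapsto(0,1).
\end{equation}
The four pairs in this chain are exactly the initial values $(a_0,a_1)$ for $k=3,2,1,0$. In every case, therefore, $(a_k,a_{k+1})=(0,1)$. Rescale by $\alpha_j=\sqrt{b_{k+j}/b_{k+1}}\;a_{k+j}$. As $b_nb_{n+1}=s^2$, we obtain
\[
\alpha_0=0,\qquad\alpha_1=1,\qquad\alpha_{j-1}+\alpha_{j+1}=s\,[\alpha_j]_+ .
\]
This sequence is the same for all four $k$, and it agrees with $U_j$ for as long as $U_j$ stays non-negative.

If $pq\leq3$, then $s=2\cos(\pi/m)$ with $m\in\{3,4,6\}$. So $\alpha_j=\sin(j\pi/m)/\sin(\pi/m)$ for $0\leq j\leq m$, and $(\alpha_{m-1},\alpha_m)=(1,0)$. The chain \eqref{eq:chain} now leads back to $(0,1)$. Thus $\alpha_j$ is periodic, $h_n$ is bounded by \eqref{eq:h}, and $\lambda_1(\mu)=1$.

If $pq\geq4$, then $U_j$ is increasing, so $\alpha_j=U_j$ for all $j\geq0$. Now \eqref{eq:h} reads
\[
h_n=\sum_{k=0}^3\sqrt{b_{k+1}/b_n}\;U_{n-k}\qquad(n\geq3).
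\]
For $pq=4$ this grows linearly, and \eqref{eq:lambda} gives $\lambda_1(\mu)=1$. For $pq>4$ it lies between two positive constant multiples of $\sigma^n$, and \eqref{eq:lambda} gives $\lambda_1(\mu)=\sigma^2>1$. Finally $\sigma^2+\sigma^{-2}=s^2-2=pq-2$, which is the formula in (ii).
\end{proof}

\section{The dynamical degree when $p,q\leq-1$.}\label{sec:neg}

In this section $p,q\leq-1$ and $pq\geq4$, so $U_j>0$ for all $j\geq1$. The $x_n$ are no longer Laurent polynomials. Instead, their orders along every curve follow one pattern.

\begin{lemma}\label{lem:neg}
The numbers $H_n=\sqrt{|b_n|}\,h_n$ satisfy $H_{n+1}+H_{n-3}=sH_n+H_{n-1}$ for $n\geq6$.
\end{lemma}

\begin{proof}
Let $E\subset\CP^1\times\CP^1$ be an irreducible curve. Let $v_n$ be the order of vanishing of $x_n$ along $E$, and put $w_n=\sqrt{|b_n|}\,v_n$. From \eqref{eq:rec},
\begin{equation}\label{eq:w}
w_{n-1}+w_{n+1}=-s\,[w_n]_+\ \text{ if }w_n\neq0,\qquad
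w_{n-1}+w_{n+1}\geq0\ \text{ if }w_n=0 .
\end{equation}
Suppose that $v_n\neq0$ for some $n\geq0$. We claim that there is $k\geq0$ with $v_k=0<v_{k+1}$, and with $v_n=0$ whenever $3\leq n\leq k$.

If $E$ is not one of the four lines $x=0,\infty$ and $y=0,\infty$, then $v_0=v_1=0$. By \eqref{eq:w} the first non-zero term is positive, and we take it to be $v_{k+1}$. If $E$ is one of these lines, then $-v_n$ satisfies \eqref{eq:trop}, whose proof did not use the signs of $p$ and $q$. Thus $v_{n+1}=-v_{n-1}$ whenever $v_n\leq0$. Since $(v_0,v_1)$ lies on the chain \eqref{eq:chain}, we have $(v_k,v_{k+1})=(0,1)$ for some $k\leq3$. This proves the claim.

By \eqref{eq:w} and induction, $w_{k+1},w_{k+2},\dots$ is a positive multiple of the sequence
\[
U_1,-U_2,-U_1,\quad U_2,-U_3,-U_2,\quad\dots,\quad U_j,-U_{j+1},-U_j,\quad\dots
\]
Here only the first relation in \eqref{eq:w} is used, because no term of this sequence vanishes. It follows that
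\begin{equation}\label{eq:local}
[-w_{n+1}]_++[w_{n-3}]_+=s\,[w_n]_++[w_{n-1}]_+\qquad(n\geq6).
\end{equation}
Indeed, up to the common multiple, this reads $U_{j+1}+U_{j-1}=sU_j$ if $w_n$ is the first term of the $j$-th block, and $U_j=U_j$ if it is the second term. If $w_n$ is the third term, or if $n\leq k$, it reads $0=0$. It also holds trivially if $v_n=0$ for all $n\geq0$.

Let $\deg E$ be the sum of the two entries of the bidegree of $E$. The divisor of zeros and the divisor of poles of $x_n$ both have degree $h_n$ in this sense. Multiplying \eqref{eq:local} by $\deg E$ and summing over $E$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The recurrence in Lemma \ref{lem:neg} has characteristic polynomial $R(t)=t^4-st^3-t^2+1$. For any real $s>1$ it has no root on the unit circle: such a root would make $st=t^2+t^{-2}-1$ real, whereas $R(\pm1)=1\mp s\neq0$. So the number of roots in the unit disc does not depend on $s>1$. By Rouch\'e's theorem for $s>3$, this number is three. Since $R(1)<0$, the fourth root is a real number $\tau>1$.

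Consequently $H_n=C\tau^n+o(1)$, and $C>0$ because $H_n\geq1$. By \eqref{eq:lambda}, $\lambda_1(\mu)=\tau^2$. With $X=t^2$,
\[
R(t)R(-t)=(X^2-X+1)^2-pq\,X^3=X^4-(pq+2)X^3+3X^2-2X+1 .
\]
The roots of this quartic are the squares of the roots of $R$, so $\tau^2$ is its only root outside the unit disc.
\end{proof}

\begin{rem}
For $(p,q)=(-1,-4)$ we get $\lambda_1\approx5.52$, in agreement with the numerical estimate in \cite{GKQR} that it lies between $5$ and $6$. For $(-1,-2)$ and $(-1,-3)$ some $U_j$ with $j\geq1$ vanishes, and the pattern above breaks down. Theorem \ref{thm:D} covers these pairs, but we do not compute their dynamical degrees.
\end{rem}

\end{document}
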